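\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{procedure}{Procedure}
\newenvironment{hypA}[1]{\begin{itemize}\item[({\bf A#1})]}{\end{itemize}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\ts}{{\theta^{\ast}}}
\newcommand{\tse}[1]{\theta^{\ast,#1}}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}

\title{Asymptotics of Approximate Bayesian Estimators\\ for Geometrically Ergodic Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The large sample theory of approximate Bayesian computation (ABC) for hidden Markov models has been developed for a fixed tolerance and for hidden chains whose transition density is bounded above and below. We prove asymptotic normality of the ABC maximum likelihood estimator, and a Bernstein--von Mises theorem, for geometrically ergodic hidden chains on general state spaces. The results hold jointly in the sample size $n$ and the tolerance $\ep$, and include the exact likelihood, $\ep=0$. We also find the leading term of the bias. When it does not vanish, ABC is efficient exactly when $\ep=o(n^{-1/4})$. Stochastic volatility models with Gaussian or stable returns are covered. A counterexample shows that no slower rate of ergodicity suffices.
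\end{abstract}

\section{Introduction}

Suppose that data come from one member $\PP_{\ts}$ of a parametric family of laws and that we wish to recover $\ts$. Both the maximum likelihood estimator (MLE) and the Bayesian posterior are built from the likelihood. In many models the likelihood cannot be evaluated, although simulation is easy. Approximate Bayesian computation (ABC) then substitutes the probability that simulated data fall within a tolerance $\ep$ of the observed data. To use the method one needs to know what this substitution does to the estimators, and how small $\ep$ must be for a given amount of data.

For a hidden Markov model (HMM) with observations $\hat Y_1,\dots,\hat Y_n$, \citet{JSMM} proposed the approximation
\begin{equation}\label{abc}
\PP_\theta\big(Y_1\in B^\ep_{\hat Y_1},\dots,Y_n\in B^\ep_{\hat Y_n}\big),
\end{equation}
where $B^\ep_y$ is the ball of radius $\ep$ about $y$. \citet{DSJP} recognised \eqref{abc} as the likelihood of a perturbed HMM. They showed that its maximiser, the ABC MLE, has an asymptotic bias which vanishes with $\ep$, and which can be removed by adding noise to the data. The work closest to ours is \citet{DS}. There the ABC MLE is shown, for each small fixed $\ep$, to be asymptotically normal about a single point $\tse{\ep}$, and a Bernstein--von Mises theorem is given. Under smoothness conditions the bias $\tse{\ep}-\ts$ is bounded by $O(\ep)$ or $O(\ep^2)$. Related bounds on the log likelihood and its gradient are in \citet{EJK}. For ABC based on a summary statistic of fixed dimension, which is a different problem, see \citet{BVW}, \citet{FMRR} and \citet{LF}.

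This theory leaves three gaps. The tolerance is fixed as $n\to\infty$, so the choice $\ep\asymp n^{-1/4}$ suggested by \citet{DS} is not covered. The bias is only bounded from above. Most seriously, the transition density of the hidden chain must be bounded above and away from zero. This excludes a Gaussian autoregression, and with it the usual stochastic volatility models.

The last restriction is inherited from the theory of the exact MLE. The standard asymptotic normality theorems assume a finite or uniformly mixing hidden chain \citep{BRR,JP,DMR}. Beyond that setting, consistency was proved by \citet{DMOV} and, for misspecified models, by \citet{DM}. The latter paper also discusses the gaps in an earlier attempt at a general theory by \citet{Fuh}. Recently \citet{HLY} have studied Fourier approximations to the MLE in latent Markov models, through the ergodic properties of a Markov process that carries the filter. We know of no asymptotic normality theorem, even for the exact MLE, in which geometric ergodicity is the only mixing condition on the hidden chain.

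\subsection{Contributions and Structure}

We close all three gaps. We assume that the hidden chain is geometrically ergodic and that the observation densities have a common support, together with smoothness in $\theta$ and moment conditions. No Doeblin condition, global or local, is imposed. We then prove the following.
\begin{itemize}
\item The ABC log likelihood and its first two derivatives converge near $\ts$, uniformly in $\ep\in[0,\ep_0]$ (Theorem \ref{thm:surf}).
\item Convergence and asymptotic normality of the ABC MLE, and the Bernstein--von Mises theorem, hold along arbitrary convergent sequences of tolerances in $[0,\ep_0]$ (Theorems \ref{thm:cons}--\ref{thm:bvm}). If $\ep_n\to0$, the ABC MLE is the exact MLE plus a deterministic shift, up to $o_{\PP}(n^{-1/2})$.
\item With no smoothness in the observation variable, the bias is at most a constant times a one-step Hellinger distance (Theorem \ref{thm:hell}). With two derivatives it equals $b\ep^2+o(\ep^2)$ for an explicit $b$ (Theorem \ref{thm:bias}).
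\item The conclusions can fail at any subgeometric rate of ergodicity. They can also fail if the observations have densities only with respect to a singular measure (Example \ref{ex:sharp}).
\end{itemize}

The proof has three steps. First, an exchange argument shows that the filter forgets its initial condition exponentially fast when the data come from the model used to compute it. Second, the ABC model is close to the truth, so a change of measure on a window of length $k$ costs only $e^{\delta k}$, and rapid forgetting survives the misspecification. Third, an interpolation inequality passes this decay to derivatives in $\theta$.

Several ingredients have precedents. Working with two conditionally independent copies of the hidden chain goes back to \citet{KV} and \citet{DFMP}, who use local Doeblin sets. That positive observation densities let the conditioned chain inherit ergodicity is the idea of \citet{vH}, whose theorem gives no rate. Distant parameter values are excluded by exponential tests, as in \citet{DMOV}. Suprema over $\theta$ are handled by Sobolev embedding, as in \citet{IH}.

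Section \ref{sec:not} sets out the notation and assumptions. Section \ref{sec:abc} states the results and gives the examples, and Section \ref{sec:sum} is a summary. The proofs occupy four appendices.

\section{Notation and Assumptions}\label{sec:not}

\subsection{Notation and Main Assumptions}

The parameter set $\Theta\subset\R^d$ is compact, and the models are defined for $\theta$ in a bounded open set $O\supset\Theta$. The hidden chain $\{X_k\}$ lives on a Polish space $\mathcal X$. Its kernel $Q_\theta$ has a density $q_\theta$ with respect to a $\sigma$-finite measure $\mu$. The likelihood is computed with $X_1$ having $\mu$-density $\chi_\theta$; the choice $\chi_\theta=q_\theta(x,\cdot)$ corresponds to conditioning on $X_0=x$. Given the hidden chain, the observations $Y_k\in\R^m$ are independent with Lebesgue densities $g_\theta(\cdot|X_k)$. We put
\[
Y^\ep_k=Y_k+\ep Z_k,\qquad 0\le\ep\le1,
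\]
where the $Z_k$ are i.i.d., uniform on the unit ball and independent of everything else.

We write $\PP_\theta$ for the law of these processes started from $\chi_\theta$, and $\overline\PP_\theta$ for the two-sided stationary law. The data $Y_{1:n}=(Y_1,\dots,Y_n)$ have law $\PP=\overline\PP_{\ts}$. The symbols $\EE$ and $\|\cdot\|_p$ refer to $\PP$ unless another measure is shown. We abbreviate $q_{\ts},g_{\ts}$ to $q_*,g_*$, and do likewise for other quantities. A gradient without a subscript is taken in $\theta$, and $\|\cdot\|_{TV}$ is the supremum over events. Constants $c,C\in(0,\infty)$ may change from line to line. They never depend on $k,n,\theta$ or $\ep$ within the ranges stated.

\subsection{Particular Assumptions}

\begin{hypA}{1}
$\ts$ is interior to $\Theta$, and for $\theta\in\Theta\setminus\{\ts\}$ the laws of $\{Y_k\}$ under $\overline\PP_\theta$ and $\overline\PP_{\ts}$ differ.
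\end{hypA}
\begin{hypA}{2}
Each $Q_\theta$ has an invariant law $\pi_\theta$, which we identify with its $\mu$-density. There are a function $V:\mathcal X\to[1,\infty)$ and constants $K\ge1$, $\rho<1$ such that, for all $\theta\in O$, $x\in\mathcal X$, $k\ge1$ and $|f|\le V$,
\[
|Q_\theta^kf(x)-\pi_\theta(f)|\le K\rho^kV(x),\qquad \pi_\theta(V)\le K,\qquad\chi_\theta(V)\le K .
\]
\end{hypA}
\begin{hypA}{3}
There is a Borel set $\mathcal Y$ such that $g_\theta(y|x)>0$ if and only if $y\in\mathcal Y$. The sets $\{q_\theta>0\}$ and $\{\chi_\theta>0\}$ do not depend on $\theta$. Where they are finite, $\log q_\theta$, $\log g_\theta$ and $\log\chi_\theta$ are $C^3$ in $\theta$. Let $D_q(x,x')$, $D_g(x,y)$ and $D_\chi(x)$ be the suprema over $\theta\in O$ of the moduli of their respective $\theta$-derivatives of orders $1$, $2$ and $3$. For some $\gamma\in(0,1]$ and all $\theta,x$,
\[
\int e^{D_q(x,x')^\gamma}Q_\theta(x,dx')+\int e^{D_g(x,y)^\gamma}g_\theta(y|x)\,dy\le KV(x),\qquad \chi_\theta\big(e^{D_\chi^\gamma}\big)\le K .
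\]
\end{hypA}
\begin{hypA}{4}
For every $p\ge1$,
\[
\sup_{\theta\in O}\Big\|\log(1+|Y_1|)+\log^+g_*(Y_1|X_1)+\log^+\frac{\pi_*(X_1)}{\chi_\theta(X_1)}\Big\|_p<\infty .
\]
\end{hypA}
\begin{hypA}{5}
The asymptotic Fisher information $I$, defined in Theorem \ref{thm:surf}, is nonsingular.
\end{hypA}

\begin{remark}\label{rem:compare}
The transition density may vanish or be unbounded, the scores may be unbounded in the hidden state, and nothing is assumed about continuity in $y$. In other respects we ask for more than \citet{DS}. They allow a general dominating measure for the observations and a support depending on $x$. They need only low order moments of the scores, although with a supremum over $x$ inside the expectation. Our hypotheses therefore do not formally contain theirs.
\end{remark}

\section{Approximate Bayesian Computation}\label{sec:abc}

\subsection{Structure of ABC Estimators}

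Let $g^\ep_\theta(y|x)$ be the average of $g_\theta(\cdot|x)$ over $B^\ep_y$, and let $g^0_\theta=g_\theta$. This is the density of $Y_k^\ep$ given $X_k=x$. As observed by \citet{DSJP}, the probability \eqref{abc} is proportional, with a factor free of $\theta$, to the value at the data of
\[
p^\ep_\theta(y_{1:n})=\int\chi_\theta(x_1)\prod_{k=2}^nq_\theta(x_{k-1},x_k)\prod_{k=1}^ng^\ep_\theta(y_k|x_k)\,\mu^{\otimes n}(dx_{1:n}).
\]
This is the density of $Y^\ep_{1:n}$ under $\PP_\theta$. ABC thus fits a model for $Y^\ep$ to a sample of $Y$. Following \citet{DS}, we study the relative log likelihood
\[
\ell^\ep_n(\theta)=\log p^\ep_\theta(Y_{1:n})-\log p^\ep_{\ts}(Y_{1:n}).
\]

\subsection{Theoretical Results}

The properties of both estimators will be read off from the following theorem, which is proved in Appendix B.

\begin{theorem}\label{thm:surf}
Assume (A1)--(A4). There are a closed ball $U\subset\Theta$ centred at $\ts$, a number $\ep_0>0$ and functions $l^\ep\in C^2(U)$, $0\le\ep\le\ep_0$, with the following properties.
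\begin{enumerate}
\item[(i)] The map $\ep\mapsto l^\ep$ is continuous from $[0,\ep_0]$ to $C^2(U)$, and
\[
\sup_{0\le\ep\le\ep_0}\EE\,\big\|n^{-1}\ell^\ep_n-l^\ep\big\|_{C^2(U)}\to0 .
\]
For each fixed $\ep$ the norm also tends to zero almost surely.
\item[(ii)] For $\theta\in U$, the vector $\mathcal G^\ep_n(\theta)=n^{-1/2}\big(\nabla\ell^\ep_n(\theta)-n\nabla l^\ep(\theta)\big)$ converges in law, and with its first two moments, to $N(0,\Sigma^\ep(\theta))$. The matrix $\Sigma^\ep(\theta)$ is continuous in $(\theta,\ep)$. If $(\theta_n,\ep_n)\to(\theta,\ep)$ in $U\times[0,\ep_0]$, then $\|\mathcal G^{\ep_n}_n(\theta_n)-\mathcal G^\ep_n(\theta)\|_2\to0$.
\item[(iii)] $\nabla l^0(\ts)=0$ and $\Sigma^0(\ts)=-\nabla^2l^0(\ts)=:I$.
\end{enumerate}
Near $(\ts,0)$ the limits are the same for all initial laws $\chi_\theta$ satisfying the assumptions.
\end{theorem}

\begin{procedure}[ABC MLE]
Given $\ep\ge0$, let $\hat\theta^\ep_n$ be a measurable maximiser of $\theta\mapsto p^\ep_\theta(Y_{1:n})$ over the whole of $\Theta$. In particular $\hat\theta^0_n$ is the exact MLE.
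\end{procedure}

The next three theorems are proved in Appendix C. In them $U$ and $\ep_0$ are made smaller once and for all, and $\ep_n$ is any sequence in $[0,\ep_0]$ with a limit $\ep$.

\begin{theorem}\label{thm:cons}
Assume (A1)--(A5). For each $\ep\le\ep_0$ the function $l^\ep$ has a unique maximiser $\tse{\ep}$ in $U$. It depends continuously on $\ep$, and $\tse{0}=\ts$. Moreover $\hat\theta^\ep_n\to\tse{\ep}$ almost surely, and $\hat\theta_n^{\ep_n}\to\tse{\ep}$ in probability.
\end{theorem}

\begin{theorem}\label{thm:norm}
Assume (A1)--(A5). The matrices $I_\ep=-\nabla^2l^\ep(\tse{\ep})$ and $J_\ep=\Sigma^\ep(\tse{\ep})$ are positive definite and continuous in $\ep$, with $I_0=J_0=I$. We have
\[
\sqrt n\,\big(\hat\theta^{\ep_n}_n-\tse{\ep_n}\big)\Rightarrow N\big(0,I_\ep^{-1}J_\ep I_\ep^{-1}\big).
\]
If $\ep_n\to0$, at any rate, then
\begin{equation}\label{shift}
\hat\theta^{\ep_n}_n=\hat\theta^0_n+(\tse{\ep_n}-\ts)+o_{\PP}(n^{-1/2}).
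\end{equation}
\end{theorem}

\begin{procedure}[ABC Bayesian estimator]
Given $\ep\ge0$ and a prior density $\varpi$ on $\Theta$, form the posterior $\varpi^\ep_n(d\theta)\propto p^\ep_\theta(Y_{1:n})\varpi(\theta)\,d\theta$.
\end{procedure}

\begin{theorem}\label{thm:bvm}
Assume (A1)--(A5), and let $\varpi$ be continuous and positive. Then
\[
\big\|\varpi^{\ep_n}_n-N\big(\hat\theta^{\ep_n}_n,\,n^{-1}I_\ep^{-1}\big)\big\|_{TV}\to0
\]
in probability. The convergence is almost sure if $\ep_n$ is constant.
\end{theorem}

\subsection{Asymptotic Rates of Convergence}

By \eqref{shift}, the whole first order cost of a vanishing tolerance is the bias $\tse{\ep}-\ts$. We first bound it by a quantity that involves one observation and only the true parameter. Put
\[
H(\ep)^2=\int\pi_*(dx)\int\Big(\sqrt{g_*^\ep(y|x)}-\sqrt{g_*(y|x)}\Big)^2dy .
\]
By continuity of translation in $L^1$, $H(\ep)$ always tends to zero with $\ep$.

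\begin{theorem}\label{thm:hell}
Under (A1)--(A5), $|\tse{\ep}-\ts|\le CH(\ep)$ for all small $\ep$.
\end{theorem}

The squared Hellinger distance is convex, so $H(\ep)$ is at most the $L^2(\pi_*\otimes dy)$ modulus of continuity of $\sqrt{g_*}$ in $y$. A modulus $O(\ep^s)$ with $0<s\le1$ therefore gives a bias $O(\ep^s)$. With two derivatives the bias can be computed.

\begin{hypA}{6}
Each $g_*(\cdot|x)$ is positive and $C^2$ on $\R^m$, and $\nabla_y^2g_*(Y_1|X_1)/g_*(Y_1|X_1)$ is square integrable under $\PP$.
\end{hypA}

The $O(\ep^2)$ bound of \citet{DS} assumes a uniform version of this integrability condition. It also assumes bounds on mixed derivatives in $y$ and $\theta$, which we do not need.

\begin{theorem}\label{thm:bias}
Assume (A1)--(A6). Let $W_j=\Delta_yg_*(Y_j|X_j)/g_*(Y_j|X_j)$, where $\Delta_y$ is the Laplacian. Then the limit
\[
\Gamma=\lim_{n\to\infty}\frac1n\,\EE\Big[\nabla\ell^0_n(\ts)\sum_{j=1}^nW_j\Big]
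\]
exists, and as $\ep\to0$
\[
\tse{\ep}-\ts=b\,\ep^2+o(\ep^2),\qquad b=-\frac{I^{-1}\Gamma}{2(m+2)} .
\]
\end{theorem}

Both theorems are proved in Appendix D. For i.i.d.\ $N(0,\theta)$ data one has $\Gamma=2I$ and $b=-1/3$, so the variance is underestimated by the variance of $\ep Z_1$.

Call an estimator $\tilde\theta_n$ \emph{efficient} if $\sqrt n(\tilde\theta_n-\ts)\Rightarrow N(0,I^{-1})$. The following is immediate from \eqref{shift} and Theorems \ref{thm:norm}, \ref{thm:bvm} and \ref{thm:bias}.

\begin{corollary}
Assume (A1)--(A5), let $\varpi$ be as in Theorem \ref{thm:bvm}, and let $\ep_n\to0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\hat\theta^{\ep_n}_n$ is efficient;
\item[(b)] $\|\varpi_n^{\ep_n}-\varpi_n^0\|_{TV}\to0$ in probability;
\item[(c)] $\sqrt n\,(\tse{\ep_n}-\ts)\to0$.
\end{enumerate}
Suppose that (A6) also holds. If $\Gamma\neq0$, then (a)--(c) hold if and only if $\ep_n=o(n^{-1/4})$. If $\sqrt n\,\ep_n^2\to\tau<\infty$, then $\sqrt n(\hat\theta^{\ep_n}_n-\ts)\Rightarrow N(\tau b,I^{-1})$. The Richardson extrapolation $(4\hat\theta_n^{\ep_n}-\hat\theta_n^{2\ep_n})/3$ is efficient whenever $\ep_n=O(n^{-1/4})$.
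\end{corollary}

\subsection{Scope of the Assumptions}

\begin{example}[Stochastic volatility]
Let
\[
X_{k+1}=\phi X_k+\sigma e_{k+1},\qquad Y_k=\beta e^{X_k/2}\xi_k .
\]
Here the $e_k$ are standard normal and the $\xi_k$ are symmetric stable with known index in $(0,2]$ and density $f$, all independent. Let $\theta=(\phi,\sigma,\beta)$, let $O$ be relatively compact in $(-1,1)\times(0,\infty)^2$, and let $\ts$ be interior to $\Theta$. Take $\chi_\theta=\pi_\theta$ or $\chi_\theta=q_\theta(x,\cdot)$. Then (A1)--(A6) all hold.

Indeed, the explicit Gaussian form of $Q^k_\theta$ gives (A2) with $V(x)=e^{|x|}$. The functions $D_q$ and $D_\chi$ grow quadratically. For index less than two, $D_g$ is bounded because each $w^jf^{(j)}(w)/f(w)$ is bounded. For index two, $D_g(X_1,Y_1)\le C(1+\xi_1^2)$. So (A3) holds with $\gamma=1/4$, and (A4) is clear. Also $\nabla_y^2g_*/g_*=\beta^{-2}e^{-X_1}f''(\xi_1)/f(\xi_1)$, which gives (A6).

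Let $M(\theta)$ be the stationary mean of $(\log|Y_1|,\ \log^2|Y_1|,\ \log|Y_1|\log|Y_2|)$. It determines $\log\beta$, $\sigma^2/(1-\phi^2)$ and $\phi$, and $M$ is a diffeomorphism onto its image. This gives (A1). The empirical version of $M$ has variance $O(1/n)$. The Cram\'er--Rao inequality, with $\chi_\theta=\pi_\theta$, then gives $|\nabla M(\ts)v|^2\le Cv^{\top}Iv$ for all $v$, which is (A5).
\end{example}

\begin{example}[Two hypotheses that cannot be dropped]\label{ex:sharp}
Let $\Theta=[-1,1]$, $\ts=0$ and $\mathcal X=\{0,1,\dots\}$. From state $0$ the chain jumps to $j\ge0$ with probability $a_j>0$. From $j\ge1$ it returns to $0$ with probability $r_j$ and otherwise stays put. It starts from its invariant law $\pi$.

Fix a smooth $\zeta:\R\to[0,1]$ that vanishes on $(-\infty,1/2]$ and has $\zeta(1)=1$. State $0$ emits from a density $F_\theta$. State $j\ge1$ emits from the density proportional to $F_\theta^{1-\zeta(\theta)}\tilde F_j^{\zeta(\theta)}$. For $\theta\le1/2$ the observations are therefore i.i.d.\ with law $F_\theta$. At $\theta=1$ the ABC likelihood is at least $\pi(j)(1-r_j)^n\prod_{k\le n}\tilde F_j(B^\ep_{Y_k})$. In the two cases below the uniform law of large numbers applies to $\log F_\theta(B_{Y_k}^\ep)$. Hence $\hat\theta_n^\ep>1/2$ eventually, almost surely, provided that for some $j$
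\begin{equation}\label{trap}
\EE\log\tilde F_j(B^\ep_{Y_1})+\log(1-r_j)>\sup_{\theta\le1/2}\EE\log F_\theta(B^\ep_{Y_1}).
\end{equation}

(a) \emph{Subgeometric ergodicity.} Let $F_\theta=N(\theta,1)$, $\tilde F_j=N(0,s_j)$ and $r_j=1/(j+1)$, where $s_j$ takes every rational value in $[1/2,1]$ infinitely often. If the $a_j$, $j\geq1$, are small enough, the return time to $0$ has any prescribed subexponential moment. Assumptions (A3)--(A6) hold with $V\equiv1$. So does (A1), since the stationary mean of $Y_1$ has the sign of $\theta$.

The function $\theta\mapsto\EE\log F_\theta(B_{Y_1}^\ep)$ is concave and even, so the supremum in \eqref{trap} is attained at $0$. Apply Theorems \ref{thm:cons} and \ref{thm:bias} to the i.i.d.\ family $N(0,s)$. They show that, for every small $\ep>0$, some rational $s\in[1/2,1)$ gives a strictly larger expected ABC log likelihood than $s=1$. Taking $j$ large with $s_j=s$ gives \eqref{trap}. So the asymptotic error is at least $1/2$ for \emph{every} small $\ep>0$.

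(b) \emph{A singular dominating measure.} Let $\nu$ be the law of $\sum_{i\ge1}d_i10^{-i}$, with i.i.d.\ digits $d_i$ uniform on $\{0,1,2\}$. Obtain $F_\theta$ from $\nu$ by tilting with $e^{\theta d_1}$. Obtain $\tilde F_j$ by changing the law of $d_{j+1}$ to $(1/6,2/3,1/6)$. Let $r_j=1/10$. The chain is uniformly ergodic, and (A1)--(A5) hold with $\nu$ in place of Lebesgue measure.

Take $\ep=1.5\times10^{-(j+1)}$. Within the support of $\nu$, the ball $B^\ep_y$ consists of the points that share the first $j$ digits of $y$ and whose next digit differs from that of $y$ by at most one. So the supremum in \eqref{trap} is attained at $0$, and \eqref{trap} reads $\frac23\log\frac54+\log\frac9{10}>0$, which is true. Again the bias does not tend to zero with $\ep$.
\end{example}

\section{Summary}\label{sec:sum}

We have shown that the asymptotic theory of ABC for HMMs holds for geometrically ergodic hidden chains, jointly in the sample size and the tolerance, and that no slower rate of ergodicity will do. The case $\ep=0$ gives asymptotic normality of the exact MLE and a Bernstein--von Mises theorem in the same generality. For smooth observation densities we have found the leading term of the bias, and hence the threshold $n^{-1/4}$ for efficiency.

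Two limitations remain. Theorem \ref{thm:surf} is local in $(\theta,\ep)$, whereas its counterpart under uniform mixing is global; the theorems on the estimators do nevertheless refer to the whole of $\Theta$. Also, we do not know how far the tail condition in (A3) can be weakened.

\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\renewcommand{\thesection}{A}
\section*{Appendix A: Auxiliary Results}

We use three standard facts. Let $B\subset\R^d$ be a closed ball and let $p>d$.
\begin{itemize}
\item Morrey's inequality and the Gagliardo--Nirenberg inequality \citep{Nir} state that
\begin{equation}\label{GN}
\sup_B|f|\le C\|f\|_{W^{1,p}(B)},\qquad
\|f\|_{C^2(B)}\le C\|f\|_{W^{3,p}(B)}^{\vartheta}\|f\|_{L^p(B)}^{1-\vartheta},
\end{equation}
where $\vartheta=(2+d/p)/3<1$.
\item By (A2), $\{Y_k\}$ is strongly mixing at an exponential rate under $\PP$. Let $F_j=F(Y_{j-k+1:j})$ have four moments. Then $n^{-1/2}\sum_{j\le n}(F_j-\EE F_j)$ converges in law, and with its second moments, to a possibly degenerate normal law \citep{Ibr}. The covariance inequality for mixing sequences gives
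\begin{equation}\label{var}
\Big\|\sum_{j\le n}(F_j-\EE F_j)\Big\|_2\le C\sqrt{nk}\,\|F_1\|_4 .
\end{equation}
\item The ergodic theorem holds, almost surely and in $L^1$, for integrable random elements of a separable Banach space.
\end{itemize}

The first lemma moves estimates from one measure to another.

\begin{lemma}\label{lem:transfer}
Let $R,S$ be probability measures, and let $\Lambda$ be the logarithm of the ratio of their densities. For every event $A$ and every $t$,
\begin{equation}\label{com}
R(A)\le e^tS(A)+R(\Lambda>t).
\end{equation}
If $\|F\|_{L^p(S)}\le Mp^{\upsilon}$ for all $p\ge1$, where $\upsilon\ge1$, then
\[
\|F\|_{L^p(R)}\le C_{p,\upsilon}\,M\big(1+\|\Lambda^+\|_{L^{\upsilon p}(R)}\big)^{\upsilon}.
\]
\end{lemma}

\begin{proof}
The first claim is clear. For the second put $T=(|F|/M)^{1/\upsilon}/(2e)$. Then $E_ST^j\le j^j(2e)^{-j}\le2^{-j}j!$ for integers $j\geq 1$. Hence $E_Re^{T-\Lambda}\le E_Se^T\le2$. Under $R$, therefore, $T$ is at most $\Lambda^+$ plus a variable whose tail is bounded by $2e^{-t}$.
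\end{proof}

Given a block length $s\ge1$, put $t_i=(i-1)s+1$. We call $\mathsf B_i=(X_{t_i:t_i+s},Y^\ep_{t_i+1:t_i+s})$ the $i$th block. Sharper forms of the next inequality are known \citep{DG}. We give a proof because we need the constant to be uniform in $\theta$.

\begin{lemma}\label{lem:conc}
Assume (A2). Run the model with any $\theta$ and $\ep$ from any initial law $\chi$. Let $h$ take values in $[0,1]$, and let $\bar h$ be the stationary mean of $h(\mathsf B_1)$. For $a\in(0,1]$ and $N\ge1$,
\[
P\Big(\sum_{i\le N}h(\mathsf B_i)\ge N(\bar h+a)\Big)\le C\chi(V)e^{-a^3N/C},
\]
where $C$ depends only on $K$ and $\rho$.
\end{lemma}

\begin{proof}
It suffices to bound the probability with $2a$ in place of $a$. For an integer $L$ put $\Xi=L^{-1}\sum_{i\le L}h(\mathsf B_i)-\bar h-a\in[-2,1]$. By (A2), with $K_1=K/(1-\rho)$ and $E_x$ denoting a start from $X_1=x$,
\[
E_x\Xi\le K_1V(x)/L-a,\qquad E_xV(X_{Ls+1})\le K+K\rho^LV(x).
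\]
Let $t=a/16$, $\omega=ta/(8K)$ and $\varphi=1+\omega V$. Since $e^{t\Xi}\le\min(2,1+t\Xi+4t^2)$,
\[
E_x\big[e^{t\Xi}\varphi(X_{Ls+1})\big]\le1-\frac{ta}2+\Big(\frac{tK_1}L+2\omega K\rho^L\Big)V(x)\le\Big(1-\frac{a^2}{32}\Big)\varphi(x),
\]
provided that $L=\lceil C_1/a\rceil$ with $C_1$ large enough. Iterate this over $M=\lfloor N/L\rfloor$ groups of $L$ blocks. Markov's inequality gives
\[
P\Big(\sum_{i\le ML}h(\mathsf B_i)\ge ML(\bar h+a)\Big)\le2\chi(V)e^{-a^2M/32}.
\]
If $L\le aN$, this event contains the one to be bounded, and $M\ge aN/C$. If $L>aN$, then $a^3N\le C$ and the claim is trivial.
\end{proof}

\begin{lemma}\label{lem:diff}
Assume (A2) and (A3), and let $B\subset O$ be a closed ball.
\begin{enumerate}
\item[(a)] For almost every $y_{1:k}$, the density $p^\ep_\theta(y_{1:k})$ is $C^3$ in $\theta$. Its derivatives have an integrable majorant that does not depend on $\theta\in B$. For $1\le|\alpha|\le3$ and all $p\ge1$,
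\[
\|\partial_\theta^\alpha\log p^\ep_\theta(Y^\ep_{1:k})\|_{L^p(\PP_\theta)}\le Ck^9p^{9/\gamma}.
\]
\item[(b)] For every Borel set $A$,
\[
\int_A\sup_{\theta\in B}p^\ep_\theta(y_{1:k})\,dy_{1:k}\le Ck^{d+1}\sup_{\theta\in B}\PP_\theta(Y^\ep_{1:k}\in A)^{1/2}.
\]
\item[(c)] Under both $\PP_\theta$ and $\overline\PP_\theta$, the law of $(X_{1:k},Y^\ep_{1:k})$ is continuous in total variation as a function of $(\theta,\ep)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_\theta$ be the density of the unperturbed variables $(X_{1:k},Y_{1:k})$ under $\PP_\theta$. Put
\[
S=1+D_\chi(X_1)+\sum_{i=2}^kD_q(X_{i-1},X_i)+\sum_{i=1}^kD_g(X_i,Y_i).
\]
We have $\sup_{\theta,i}\EE_\theta V(X_i)<\infty$, so (A3) gives $\|S\|_{L^p(\PP_\theta)}\le Ckp^{1/\gamma}$. Also $|\partial^\alpha_\theta L_\theta|\le CS^3L_\theta$ for $|\alpha|\le3$. Morrey's inequality for $L_\theta^{1/(d+1)}$, with exponent $d+1$, gives
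\begin{equation}\label{env}
\sup_{\theta\in B}L_\theta\le CS^{d+1}\int_BL_\theta\,d\theta .
\end{equation}
Hence $S^3\sup_BL_\theta$ is integrable. The density $p_\theta^\ep$ is obtained from $L_\theta$ by integrating out the states and convolving with a kernel free of $\theta$. We may therefore differentiate under the integral, and
\[
\frac{\partial^\alpha_\theta p^\ep_\theta}{p^\ep_\theta}(Y^\ep_{1:k})=\EE_\theta\Big[\frac{\partial^\alpha_\theta L_\theta}{L_\theta}\,\Big|\,Y^\ep_{1:k}\Big].
\]
The derivatives of $\log p^\ep_\theta$ are polynomials of degree at most three in these ratios. This proves (a).

By \eqref{env}, the integral in (b) is at most $C\int_B\EE_\theta[S^{d+1};Y^\ep_{1:k}\in A]\,d\theta$. The Cauchy--Schwarz inequality gives (b).

For $\PP_\theta$, part (c) follows from Scheff\'e's lemma and the continuity of translation in $L^1$. By (A2), the stationary law is the limit, uniformly in $(\theta,\ep)$, of the law under $\PP_\theta$ of a window moving off to infinity. It is therefore continuous too.
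\end{proof}

\setcounter{equation}{0}
\renewcommand{\theequation}{B-\arabic{equation}}
\renewcommand{\thesection}{B}
\section*{Appendix B: Proof of Theorem \ref{thm:surf}}

Assumptions (A1)--(A4) are in force. By a \emph{neighbourhood} we mean a set $U\times[0,\ep_0]$, where $U\subset\Theta$ is a closed ball centred at $\ts$ and $\ep_0>0$. The theorem rests on three lemmas. The first concerns forgetting for a fixed sequence of observations.

\begin{lemma}\label{lem:swap}
There are a block length $s$, a number $\kappa_0\in(0,1)$ and a neighbourhood with the following property. For each $(\theta,\ep)$ in the neighbourhood, the possible values of a block can be divided into good and bad so that:
\begin{enumerate}
\item[(a)] $\overline\PP_\theta(\mathsf B_1\text{ is bad})\le1/10$.
\item[(b)] Let $\Pi$ and $\Pi'$ be the conditional laws of $X_{1:n+1}$ given $Y^\ep_{1:n}=y_{1:n}$ in the model $(\theta,\ep)$, for two initial densities that give $y_{1:n}$ a positive finite likelihood. Let $N=\lfloor(n-1)/s\rfloor$, and let $\mathcal B$ be the event that more than $N/4$ of the first $N$ blocks are bad. Then
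\[
\|\Pi(X_{n+1}\in\cdot)-\Pi'(X_{n+1}\in\cdot)\|_{TV}\le(1-\kappa_0)^{N/2}+\Pi(\mathcal B)+\Pi'(\mathcal B).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: exchanging two transitions.} Let $\lambda_\theta(u,v)=\pi_\theta(u)q_\theta(u,v)$ and
\[
\sigma_\theta(u,v,u',v')=\min\Big\{1,\frac{q_\theta(u,v')q_\theta(u',v)}{q_\theta(u,v)q_\theta(u',v')}\Big\},
\]
with $\sigma_\theta=0$ where the denominator vanishes. Its mean under $\lambda_\theta\otimes\lambda_\theta$ is
\[
\kappa_\theta=\int\min\{\lambda_\theta(u,v)\lambda_\theta(u',v'),\ \lambda_\theta(u,v')\lambda_\theta(u',v)\}\,d\mu^{\otimes4}.
\]
This is continuous in $\theta$ by Lemma \ref{lem:diff}(c). To see that it is positive, note that the geometric mean of the two terms integrates to $\int G(u,u')^2d\mu^{\otimes2}$, where $G(u,u')=\int\sqrt{\lambda_\theta(u,v)\lambda_\theta(u',v)}\,\mu(dv)$. The function $G$ is not null, because
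\[
\int G\,d\mu^{\otimes2}=\int\Big(\int\sqrt{\lambda_\theta(u,v)}\,\mu(du)\Big)^2\mu(dv)>0 .
\]
Put $\kappa=\kappa_{\ts}$, and restrict $\theta$ so that $\kappa_\theta\ge3\kappa/4$.

\emph{Step 2: good blocks.} Let $s=2w+1$ with $w\ge1$. The \emph{middle edge} of the first block is $(X_{w+1},X_{w+2})$. Its \emph{frame} is $z=(X_1,X_{s+1},Y^\ep_{2:s+1})$. The same terms apply to the other blocks. Let $M_z(u,v)$ be the conditional density of the middle edge given the frame. It is given by Bayes' formula and does not involve the initial law. For $\eta\in(0,1)$, call the block good if $M_z$ is defined and
\[
\delta(z):=\int(\lambda_\theta-M_z/\eta)^+\,d\mu^{\otimes2}\le\kappa/8 .
\]
For a good frame, $M_z/\eta$ dominates a part of $\lambda_\theta$ of mass at least $1-\kappa/8$. Since $0\le\sigma_\theta\le1$, any two good frames satisfy
\begin{equation}\label{overlap}
\int\sigma_\theta\,d(M_z\otimes M_{z'})\ge\eta^2(\kappa_\theta-\kappa/4)\ge\eta^2\kappa/2=:\kappa_0 .
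\end{equation}

We now choose $w$ and $\eta$. Let $\mathsf J$ be the stationary joint density of the frame and the middle edge, and let $\mathsf R$ be that of the frame. The stationary mean of $\delta$ is
\[
\bar\delta(\theta,\ep)=\int(\mathsf R\otimes\lambda_\theta-\mathsf J/\eta)^+ .
\]
For fixed $w$ and $\eta$ it is continuous in $(\theta,\ep)$, by Lemma \ref{lem:diff}(c). As $\eta\downarrow0$, $\bar\delta(\ts,0)$ decreases to $(\mathsf R\otimes\lambda_*)(\mathsf J=0)$.

Let $\mathsf J_X$ and $\mathsf R_X$ be the marginals obtained by dropping the observations. Since $g_*>0$ on $\mathcal Y$, for observations in $\mathcal Y^s$ we have $\mathsf J=0$ exactly when $\mathsf J_X=0$. The limit is thus
\[
(\mathsf R_X\otimes\lambda_*)(\mathsf J_X=0)\le\|\mathsf R_X\otimes\lambda_*-\mathsf J_X\|_{TV}\le C\rho^w .
\]
The last inequality holds because, by (A2), both measures are within $C\rho^w$ of $\pi_*\otimes\pi_*\otimes\lambda_*$. Choose $w$, and then $\eta$, so that $\bar\delta(\ts,0)<\kappa/80$. The same bound holds on a neighbourhood, and Markov's inequality gives (a).

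\emph{Step 3: exchanging two futures.} Let $(X,X')$ have law $\Pi\otimes\Pi'$. Let $\sigma_i$ be $\sigma_\theta$ evaluated at the middle edges of the $i$th blocks of $X$ and $X'$. Consider the map that exchanges $X_t$ and $X'_t$ for all $t$ from the right end of this edge onwards.

In the density of $\Pi\otimes\Pi'$, this map only permutes the factors other than $q_\theta(u,v)q_\theta(u',v')$, which belongs to the edge itself. Multiplication by $\sigma_i$ turns that factor into
\[
\min\{q_\theta(u,v)q_\theta(u',v'),\ q_\theta(u,v')q_\theta(u',v)\},
\]
which is invariant. The map does not alter $\sigma_j$ for $j<i$. So it preserves the measure $\sigma_i\prod_{j<i}(1-\sigma_j)\cdot(\Pi\otimes\Pi')$, and under this measure $X_{n+1}$ and $X'_{n+1}$ have the same distribution. Summing over $i\le N$ gives
\[
\|\Pi(X_{n+1}\in\cdot)-\Pi'(X_{n+1}\in\cdot)\|_{TV}\le E_{\Pi\otimes\Pi'}\prod_{i\le N}(1-\sigma_i).
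\]
Now condition on the states of both chains at the times $t_1,\dots,t_{N+1}$. The $2N$ middle edges become independent, each with its law $M_z$. If neither chain is in $\mathcal B$, at least $N/2$ blocks are good for both. Then \eqref{overlap} bounds the conditional expectation by $(1-\kappa_0)^{N/2}$. This proves (b).
\end{proof}

The second lemma measures the cost of passing from the ABC model to the law of the data. For Appendix D we also allow perturbed data. So let $\ep'\in\{0,\ep\}$, let $\bar p^{\,\ep'}_k$ be the density of $Y^{\ep'}_{1:k}$ under $\PP$, and put
\[
\Lambda_k=\log\bar p^{\,\ep'}_k(Y^{\ep'}_{1:k})-\log p^\ep_\theta(Y^{\ep'}_{1:k}).
\]

\begin{lemma}\label{lem:llr}
\begin{enumerate}
\item[(a)] On any neighbourhood, $\|\Lambda_k^+\|_p\le C_pk$ for all $p\ge1$.
\item[(b)] For each $\delta\in(0,1]$ there is a neighbourhood on which $\PP(\Lambda_k>\delta k)\le C_rk^{-r}$ for all $r\ge1$.
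\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\Lambda_k$ be the corresponding log likelihood ratio with the hidden states included. Then $\EE e^{\Lambda_k-\tilde\Lambda_k}\le1$. Hence $\Lambda_k\le E+\sum_{i\le k}\xi_i$, where $\PP(E>t)\le e^{-t}$ and, for $i\ge2$,
\[
\xi_i=\log^+\frac{q_*}{q_\theta}(X_{i-1},X_i)+\log^+\frac{g^{\ep'}_*}{g^\ep_\theta}(Y^{\ep'}_i|X_i).
\]
The variable $\xi_1$ is defined in the same way, with $\pi_*/\chi_\theta$ in place of $q_*/q_\theta$.

We claim that all moments of $\xi_1$ and $\xi_2$ are bounded uniformly in $(\theta,\ep)$. For their first terms this follows from (A4) and from $\log^+(q_*/q_\theta)\le CD_q$. For the second terms we treat $g_*/g^\ep_*$ and $g^\ep_*/g^\ep_\theta$ in turn.

Let $\ep>0$ and $R\geq 1$. Cover $B^R_0$ by $C(R/\ep)^m$ sets of diameter at most $\ep$. If one of them contains a point $y$ with $g^\ep_*(y|x)<t$, then it lies in $B^\ep_y$, so its mass under $g_*(\cdot|x)$ is at most $Ct\ep^m$. Therefore
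\[
\PP\big(g_*^\ep(Y_1|X_1)<t,\ |Y_1|\le R\big)\le CtR^m .
\]
Take $t=e^{-u}$ and $R=e^{u/(2m)}$. By (A4), $\log^-g^\ep_*(Y_1|X_1)$ has uniformly bounded moments. By (A4) again, so has $\log^+(g_*/g_*^\ep)(Y_1|X_1)$.

Next, $g_\theta\ge g_*e^{-CD_g}$. Jensen's inequality gives
\[
F(x,y):=\log^+\frac{g^\ep_*}{g^\ep_\theta}(y|x)\le C\,\EE\big[D_g(X_1,Y_1)\,\big|\,X_1=x,\ Y^\ep_1=y\big].
\]
So $\|F(X_1,Y_1^\ep)\|_p\le Cp^{1/\gamma}$. Apply Lemma \ref{lem:transfer} to the laws of $(X_1,Y_1)$ and $(X_1,Y_1^\ep)$, using the previous paragraph to control their likelihood ratio. This bounds the moments of $F(X_1,Y_1)$. The claim follows, and with it (a).

As $(\theta,\ep)\to(\ts,0)$, we have $q_\theta\to q_*$ pointwise, while $g^\ep_\theta$ and $g_*^{\ep'}$ tend to $g_*$ in $L^1(\pi_*\otimes dy)$. So $\xi_2\to0$ in probability, and hence in mean. Choose a neighbourhood on which $\EE\xi_2\le\delta/4$. Apply Lemma \ref{lem:conc} with $s=1$, $h=\min(k^{-1/6}\xi_2,1)$ and $a=\delta k^{-1/6}/4$. This gives
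\[
\PP\Big(\sum_{i=2}^k\xi_i>\frac{\delta k}2\Big)\le Ce^{-\delta^3\sqrt k/C}+k\,\PP(\xi_2>k^{1/6})\le C_rk^{-r}.
\]
Also $\PP(E+\xi_1>\delta k/2)\le C_rk^{-r}$. This proves (b).
\end{proof}

We now split the log likelihood into contributions from intervals, by the usual telescoping device \citep[compare][]{DMR}. Give the empty string likelihood one, and define
\[
\Phi^\ep_k(\theta;y_{1:k})=\log\frac{p^\ep_\theta(y_{1:k})}{p^\ep_\theta(y_{1:k-1})}-\log\frac{p^\ep_\theta(y_{2:k})}{p^\ep_\theta(y_{2:k-1})},\qquad
\Psi^\ep_k(\theta;\cdot)=\Phi^\ep_k(\theta;\cdot)-\Phi^\ep_k(\ts;\cdot).
\]
Each likelihood here is started from $\chi_\theta$ at its own first index. Then
\begin{equation}\label{tele}
\ell^\ep_n(\theta)=\sum_{j=1}^n\sum_{k=1}^j\Psi^\ep_k(\theta;Y_{j-k+1:j}).
\end{equation}
For a random function $F$ on $U$, write $\tnorm{F}_p=(\EE\|F\|^p_{C^2(U)})^{1/p}$.

\begin{lemma}\label{lem:decay}
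There is a neighbourhood $U\times[0,\ep_0]$ such that, for all $p,r\ge1$, $\ep\le\ep_0$ and $\ep'\in\{0,\ep\}$,
\[
\tnorm{\Psi^\ep_k(\cdot\,;Y^{\ep'}_{1:k})}_p\le C_{p,r}k^{-r}.
\]
For each $k$, the map $\ep\mapsto\Psi^\ep_k(\cdot\,;Y_{1:k})$ is continuous in the norm $\tnorm{\cdot}_p$.
\end{lemma}

\begin{proof}
\emph{Step 1: decay in probability.} Let $k\ge3$, and work in the neighbourhood of Lemma \ref{lem:swap}. The two ratios in $\Phi^\ep_k$ are predictive densities for $y_k$. Both use the observations $y_{2:k-1}$. They start from different laws for $X_2$: one from its conditional law given $y_1$, the other from $\chi_\theta$. Let $\Pi$ and $\Pi'$ be the corresponding conditional laws of $X_{2:k}$. Let $T_k(y_{1:k-1})$ be the total variation distance between their marginals for $X_k$.

If $y_{1:k-1}$ has density $p^\ep_\theta$, the mean of $\Pi(\mathcal B)$ is the unconditional probability of $\mathcal B$ for a chain with initial law $\chi_\theta Q_\theta$. If $y_{2:k-1}$ has density $p^\ep_\theta$, the mean of $\Pi'(\mathcal B)$ is that probability for the initial law $\chi_\theta$. By Lemmas \ref{lem:conc} and \ref{lem:swap}(a), there is a fixed $c_0\in(0,1]$ such that both means, and also $(1-\kappa_0)^{N/2}$, are at most $Ce^{-c_0k}$.

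Shrink the neighbourhood so that Lemma \ref{lem:llr}(b) holds with $\delta=c_0/8$. Use Markov's inequality and then \eqref{com}, separately on the windows $1{:}k-1$ and $2{:}k-1$. Since $\PP$ is stationary, Lemma \ref{lem:llr}(b) applies to both. With Lemma \ref{lem:swap}(b) this gives, for a constant $C_1$,
\[
\PP\big(T_k(Y^{\ep'}_{1:k-1})>C_1e^{-c_0k/2}\big)\le C_rk^{-r}.
\]
Under the model, $\EE_\theta\big[\,|e^{-\Phi^\ep_k}-1|\ \big|\ Y^\ep_{1:k-1}\big]$ is at most the $L^1$ distance between the two predictive densities. It is therefore at most $2T_k$, and so
\[
\PP_\theta\big(|e^{-\Phi^\ep_k}-1|>e^{-c_0k/4},\ T_k\le C_1e^{-c_0k/2}\big)\le2C_1e^{-c_0k/4}.
\]
One more use of \eqref{com} yields
\begin{equation}\label{small}
\PP\big(|\Phi^\ep_k(\theta;Y^{\ep'}_{1:k})|>Ce^{-c_0k/4}\big)\le C_rk^{-r}.
\end{equation}

\emph{Step 2: crude bounds on derivatives.} Combine Lemma \ref{lem:diff}(a) and Lemma \ref{lem:llr}(a) by means of Lemma \ref{lem:transfer}. For $1\le|\alpha|\le3$ this gives
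\begin{equation}\label{crude}
\|\partial^\alpha_\theta\Psi^\ep_k(\theta;Y^{\ep'}_{1:k})\|_p\le C_pk^{9+9/\gamma}.
\end{equation}
The same bound holds for $\alpha=0$, on integrating the gradient from $\ts$. By \eqref{small}, used at $\theta$ and at $\ts$, and the Cauchy--Schwarz inequality,
\begin{equation}\label{zero}
\|\Psi^\ep_k(\theta;Y^{\ep'}_{1:k})\|_p\le C_{p,r}k^{-r}
\end{equation}
for all $p$ and $r$, uniformly on the neighbourhood.

\emph{Step 3: interpolation.} For $p>d$, the second inequality in \eqref{GN} and H\"older's inequality show that any random function $F\in C^3(U)$ satisfies
\[
\tnorm{F}_p\le C\Big(\sum_{|\alpha|\le3}\int_U\|\partial^\alpha F(\theta)\|_p^p\,d\theta\Big)^{\vartheta/p}\Big(\int_U\|F(\theta)\|_p^p\,d\theta\Big)^{(1-\vartheta)/p}.
\]
Take $F=\Psi_k^\ep$. The first factor grows polynomially in $k$, by \eqref{crude}. The second decays faster than any power, by \eqref{zero}. This is the first assertion.

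If $\ep_n\to\ep$, then $p^{\ep_n}_\theta\to p^\ep_\theta$ in $L^1$ by Lemma \ref{lem:diff}(c), and the limit is almost surely positive at the data. Hence $\Psi^{\ep_n}_k(\theta;Y_{1:k})\to\Psi^\ep_k(\theta;Y_{1:k})$ in probability for each $\theta$. By \eqref{crude} the convergence holds in every $L^p$. Apply the last display to the difference and use dominated convergence in $\theta$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
Define
\[
u^\ep_j(\theta)=\sum_{k\ge1}\Psi^\ep_k(\theta;Y_{j-k+1:j}),\qquad l^\ep=\EE u_0^\ep .
\]
By Lemma \ref{lem:decay}, $\{u^\ep_j\}$ is a stationary ergodic sequence in $C^2(U)$, and $u_0^\ep$ is continuous in $\ep$ for each norm $\tnorm{\cdot}_p$. By \eqref{tele},
\begin{equation}\label{approx}
\Big\|\sup_n\big\|\ell^\ep_n-\textstyle\sum_{j\le n}u^\ep_j\big\|_{C^2(U)}\Big\|_p\le\sum_{k\geq1}k\,\tnorm{\Psi_k^\ep}_p\le C_p .
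\end{equation}
The ergodic theorem now gives (i) for each fixed $\ep$. The functions $\ep\mapsto\EE\|n^{-1}\sum_{j\le n}u_j^\ep-l^\ep\|_{C^2(U)}$ are equicontinuous, so they converge uniformly on $[0,\ep_0]$. This proves (i).

Up to an error $O(n^{-1/2})$ in $L^2$, $\mathcal G^\ep_n(\theta)$ is the sum over $k$ of the normalised centred partial sums of $\nabla\Psi^\ep_k(\theta;Y_{j-k+1:j})$. Any finite range of $k$ obeys the central limit theorem quoted in Appendix A. By \eqref{var} and Lemma \ref{lem:decay}, the terms with $k>k_0$ contribute at most $C/k_0$ in $L^2$, uniformly in $n$. This gives the normal limit. In the same way
\[
\|\mathcal G_n^{\ep_1}(\theta_1)-\mathcal G^\ep_n(\theta)\|_2\le Cn^{-1/2}+C\sum_k\sqrt k\,\|\nabla\Psi^{\ep_1}_k(\theta_1;Y_{1:k})-\nabla\Psi^\ep_k(\theta;Y_{1:k})\|_4 .
\]
The series tends to zero as $(\theta_1,\ep_1)\to(\theta,\ep)$, by Lemma \ref{lem:decay} and dominated convergence. This completes (ii).

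Now take two families of initial laws that satisfy the assumptions, and a neighbourhood that serves both. Repeat Step 1 of the proof of Lemma \ref{lem:decay}, with $\Pi$ and $\Pi'$ started from these two laws at time $1$. It shows that the two values of $\log p^\ep_\theta(Y_k|Y_{1:k-1})$ differ by a quantity that tends to zero in probability as $k\to\infty$. The partial sums of the series for $u^\ep_0(\theta)$ are shifts of $\log p^\ep_\theta(Y_k|Y_{1:k-1})-\log p^\ep_{\ts}(Y_k|Y_{1:k-1})$. So $u_0^\ep$ is the same for both families, and hence so are $l^\ep$ and $\Sigma^\ep$.

To prove (iii) we may therefore take $\chi_\theta\equiv\pi_*$, which satisfies the assumptions. Then $p^0_{\ts}$ is the true density of the data. By Lemma \ref{lem:diff}(a) we may differentiate $\int p^0_\theta=1$ twice under the integral. This gives $\EE\nabla\ell^0_n(\ts)=0$ and $\operatorname{Var}\nabla\ell^0_n(\ts)=-\EE\nabla^2\ell_n^0(\ts)$. Divide by $n$ and use (i) and (ii).
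\end{proof}

\setcounter{equation}{0}
\renewcommand{\theequation}{C-\arabic{equation}}
\renewcommand{\thesection}{C}
\section*{Appendix C: Proofs of Theorems \ref{thm:cons}, \ref{thm:norm} and \ref{thm:bvm}}

We first exclude parameter values far from $\ts$. No forgetting is needed for this.

\begin{lemma}\label{lem:far}
Assume (A1)--(A4). For every ball $U$ centred at $\ts$ there are $c,\ep_1>0$ such that
\[
\sup_{\ep\le\ep_1}\PP\Big(\sup_{\theta\in\Theta\setminus U}\ell^\ep_n(\theta)>-cn\Big)\le Cn^{-2}.
\]
\end{lemma}

\begin{proof}
Let $\theta_1\in\Theta\setminus\{\ts\}$. By (A1) there are a length $s$ and a function $h$ of $s$ consecutive observations, with values in $[0,1]$, such that $\overline\EE_{\theta_1}h=\EE h+3a$ for some $a>0$. By Lemma \ref{lem:diff}(c), the stationary mean of $h$ in the model $(\theta,\ep)$ is at least $\EE h+2a$ for all small $\ep$ and all $\theta$ in a closed ball $B\subset O$ about $\theta_1$.

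Let $A_n$ be the set of $y_{1:n}$ for which the average of $h$ over the first $\lfloor(n-1)/s\rfloor$ blocks is at most $\EE h+a$. Lemma \ref{lem:conc}, applied to $h$ and to $1-h$, gives
\[
\PP(Y_{1:n}\notin A_n)\le Ce^{-cn},\qquad\sup_{\theta\in B}\PP_\theta(Y^\ep_{1:n}\in A_n)\le Ce^{-cn}.
\]
By Lemma \ref{lem:diff}(b),
\[
\EE\Big[\sup_{\theta\in B}\frac{p^\ep_\theta(Y_{1:n})}{\bar p^{\,0}_n(Y_{1:n})}\,;\ Y_{1:n}\in A_n\Big]\le Cn^{d+1}e^{-cn/2}.
\]
So the supremum is at most $e^{-cn/4}$ outside an event of exponentially small probability.

Finitely many such balls cover the closure of $\Theta\setminus U$. Let $c$ be the least of their constants. By Lemma \ref{lem:llr}(b), for all small $\ep$ we have $\bar p^{\,0}_n(Y_{1:n})/p^\ep_{\ts}(Y_{1:n})\le e^{cn/8}$ outside an event of probability $Cn^{-2}$. Multiplying the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
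By (A5) and Theorem \ref{thm:surf}, we can shrink $U$ and then $\ep_0$ so that $\nabla^2l^\ep$ is uniformly negative definite on $U\times[0,\ep_0]$. Each $l^\ep$ then has a unique maximiser $\tse{\ep}$ in $U$. It is continuous in $\ep$, and $\tse{0}=\ts$. Shrink $\ep_0$ again so that $\tse{\ep}$ is interior to $U$, so that $\Sigma^\ep(\tse{\ep})$ is positive definite, and so that Lemma \ref{lem:far} applies to $U$.

By Theorem \ref{thm:surf}(i) and Lemma \ref{lem:far}, every subsequence has a further subsequence along which, almost surely,
\begin{equation}\label{event}
n^{-1}\ell^{\ep_n}_n\to l^\ep\ \text{ in }C^2(U),\qquad\sup_{\Theta\setminus U}\ell_n^{\ep_n}\le-cn\ \text{ eventually}.
\end{equation}
If $\ep_n$ is constant, the Borel--Cantelli lemma shows that \eqref{event} holds along the whole sequence. Since $\ell^{\ep_n}_n(\ts)=0$, \eqref{event} forces $\hat\theta^{\ep_n}_n$ into $U$, and then forces it to converge to $\tse{\ep}$.
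\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
The claims about $I_\ep$ and $J_\ep$ follow from Theorem \ref{thm:surf} and the choice of $\ep_0$. With probability tending to one, $\hat\theta_n^{\ep_n}$ is interior to $U$, so the gradient vanishes there. Expand the gradient about $\tse{\ep_n}$, and use $\nabla l^{\ep_n}(\tse{\ep_n})=0$ and Theorem \ref{thm:surf}(i). This gives
\[
\big(I_\ep+o_{\PP}(1)\big)\sqrt n\,\big(\hat\theta^{\ep_n}_n-\tse{\ep_n}\big)=\mathcal G^{\ep_n}_n(\tse{\ep_n}).
\]
By Theorem \ref{thm:surf}(ii),
\[
\sqrt n\,\big(\hat\theta^{\ep_n}_n-\tse{\ep_n}\big)=I_\ep^{-1}\mathcal G^\ep_n(\tse{\ep})+o_{\PP}(1),
\]
and the normal limit follows. If $\ep=0$, subtract the same expansion for the sequence $\ep_n\equiv0$ to obtain \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bvm}]
It suffices to argue along a sequence and a realisation for which \eqref{event} holds. Write $\hat\theta=\hat\theta^{\ep_n}_n$. The posterior density of $t=\sqrt n(\theta-\hat\theta)$ is proportional to
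\[
\varpi(\hat\theta+t/\sqrt n)\exp\big\{\ell^{\ep_n}_n(\hat\theta+t/\sqrt n)-\ell_n^{\ep_n}(\hat\theta)\big\}.
\]
On the set where $\hat\theta+t/\sqrt n\in U$, uniform concavity bounds this function by $Ce^{-c|t|^2}$ for large $n$. It converges pointwise to $\varpi(\tse{\ep})\exp(-t^{\top}I_\ep t/2)$. Its integral over the remaining $t$ is at most $n^{d/2}e^{-cn}$, because $\ell_n^{\ep_n}(\hat\theta)\ge0$. It therefore converges in $L^1(dt)$, and normalising gives the result.
\end{proof}

\setcounter{equation}{0}
\renewcommand{\theequation}{D-\arabic{equation}}
\renewcommand{\thesection}{D}
\section*{Appendix D: Proofs of Theorems \ref{thm:hell} and \ref{thm:bias}}

Expanding $\nabla l^\ep(\tse{\ep})=0$ about $\ts$ gives
\begin{equation}\label{lin}
\tse{\ep}-\ts=\big(I^{-1}+o(1)\big)\nabla l^\ep(\ts),\qquad\ep\to0 .
\end{equation}
To compute the gradient we may take $\chi_\theta\equiv\pi_*$. Put $F^\ep_k=\nabla\Psi_k^\ep(\ts;\cdot)$. Now $p^\ep_{\ts}$ is the true density of the perturbed data, so its score has mean zero at $Y^\ep_{1:n}$. The telescoping identity behind \eqref{tele} gives
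\[
\sum_{k\le n}(n-k+1)\,\EE F_k^\ep(Y^\ep_{1:k})=0 .
\]
Divide by $n$ and use Lemma \ref{lem:decay} with $\ep'=\ep$. We obtain $\sum_k\EE F^\ep_k(Y^\ep_{1:k})=0$, and hence
\begin{equation}\label{grad}
\nabla l^\ep(\ts)=\sum_{k\ge1}\int\big(\bar p^{\,0}_k-\bar p^{\,\ep}_k\big)F_k^\ep\,dy_{1:k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hell}]
The squared Hellinger distance is subadditive over products, and it decreases when the hidden states are integrated out. So $\int\big(\sqrt{\bar p^{\,0}_k}-\sqrt{\bar p^{\,\ep}_k}\big)^2\le kH(\ep)^2$. By the Cauchy--Schwarz inequality, every $F$ satisfies
\begin{equation}\label{CS}
\Big|\int\big(\bar p^{\,0}_k-\bar p^{\,\ep}_k\big)F\Big|\le\sqrt k\,H(\ep)\big(\|F(Y_{1:k})\|_2+\|F(Y^\ep_{1:k})\|_2\big).
\end{equation}
By Lemma \ref{lem:decay}, the $k$th term of \eqref{grad} is therefore at most $CH(\ep)k^{-2}$ in modulus. Sum over $k$ and use \eqref{lin}.
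\end{proof}

\begin{lemma}\label{lem:H}
Under (A6), $H(\ep)\le C\ep^2$.
\end{lemma}

\begin{proof}
Fix $x$ and write $g=g_*(\cdot|x)$. Derivatives in this proof are in $y$. We first recall an inequality of \citet{LV}. Let $0\le\zeta\le1$ be smooth with compact support, and put $A=\int\zeta^4(\partial_ig)^4/g^3$. Integration by parts and H\"older's inequality give
\[
A=\frac32\int\zeta^4\frac{(\partial_ig)^2\partial_i^2g}{g^2}+2\int\zeta^3\partial_i\zeta\,\frac{(\partial_ig)^3}{g^2}
\le\frac32A^{1/2}\Big(\int\frac{(\partial^2_ig)^2}{g}\Big)^{1/2}+2A^{3/4}\|\partial_i\zeta\|_\infty .
\]
Let $\zeta\uparrow1$ with $\|\partial_i\zeta\|_\infty\to0$. We get $\int(\partial_ig)^4/g^3\le\frac94\int(\partial^2_ig)^2/g$. With $f=g^{1/2}$ and $w=g^{1/4}$, it follows that
\begin{equation}\label{sob}
\int|\nabla_y^2f|^2+\int|\nabla_yw|^4\le C\int|\nabla_y^2g|^2/g .
\end{equation}

Now fix $y$, and let $E$ denote expectation over $Z_1$. Put $\omega=w(y+\ep Z_1)$, $a=E\omega$ and $v=\omega-a$. Then
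\[
E\omega^4\le a^4+8a^2Ev^2+3Ev^4\le\big(a^2+4(Ev^4)^{1/2}\big)^2 .
\]
Since $E\omega^4=g^\ep(y)$ and $E\omega^2=Ef(y+\ep Z_1)\ge a^2$, this gives
\[
0\le\sqrt{g^\ep(y)}-Ef(y+\ep Z_1)\le4(Ev^4)^{1/2}\le16\big(E|w(y+\ep Z_1)-w(y)|^4\big)^{1/2}.
\]
The square of the right side has integral at most $C\ep^4\int|\nabla_yw|^4$. Because $EZ_1=0$, Taylor's formula also gives
\[
\int|Ef(y+\ep Z_1)-f(y)|^2dy\le C\ep^4\int|\nabla_y^2f|^2 .
\]
Combine these two bounds with \eqref{sob} and integrate with respect to $\pi_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
Put $c_m=1/(2(m+2))$, so that $\EE Z_1Z_1^{\top}$ is $2c_m$ times the identity. By (A6) and the Cauchy--Schwarz inequality, $\nabla_y^2g_*\in L^1(\pi_*\otimes dy)$. Taylor's formula with integral remainder and the continuity of translation give
\[
\ep^{-2}(g^\ep_*-g_*)\to c_m\Delta_yg_*\quad\text{in }L^1(\pi_*\otimes dy).
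\]
In particular $\int\Delta_yg_*(y|x)\,dy=0$ for $\pi_*$-almost every $x$. Replacing the $k$ factors $g_*$ by $g_*^\ep$ one at a time, we obtain for fixed $k$
\begin{equation}\label{L1}
\ep^{-2}\big(\bar p^{\,\ep}_k-\bar p_k^{\,0}\big)\to c_m\,\bar p^{\,0}_k\ \EE\Big[\sum_{j\le k}W_j\,\Big|\,Y_{1:k}=\cdot\,\Big]\quad\text{in }L^1(dy_{1:k}).
\end{equation}

By Lemma \ref{lem:decay}, $F^\ep_k(Y_{1:k})\to F^0_k(Y_{1:k})$ in probability. If every coordinate of $F^\ep_k$ is truncated at level $M$, we can therefore pass to the limit in its integral against \eqref{L1}. By \eqref{CS}, Lemma \ref{lem:H} and the fourth moment bounds in Lemma \ref{lem:decay}, the truncation changes $\ep^{-2}\int(\bar p^{\,\ep}_k-\bar p^{\,0}_k)F_k^\ep$ by at most $C/M$, uniformly in $\ep$. Letting $M\to\infty$ gives
\[
\ep^{-2}\int\big(\bar p^{\,0}_k-\bar p^{\,\ep}_k\big)F_k^\ep\to-c_m\Gamma_k,\qquad\Gamma_k=\EE\Big[F^0_k(Y_{1:k})\sum_{j\le k}W_j\Big].
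\]
The left side is bounded by $Ck^{-2}$, as in the proof of Theorem \ref{thm:hell}. So \eqref{grad} and dominated convergence give $\ep^{-2}\nabla l^\ep(\ts)\to-c_m\sum_k\Gamma_k$.

It remains to identify the sum. Each $W_j$ has conditional mean zero given the hidden chain and all the other observations. So it is uncorrelated with any term of \eqref{tele} whose window does not contain $j$. Hence
\[
\frac1n\EE\Big[\nabla\ell^0_n(\ts)\sum_{j\le n}W_j\Big]=\sum_{k\le n}\frac{n-k+1}n\,\Gamma_k\to\sum_k\Gamma_k .
\]
By \eqref{approx}, changing the initial law changes $\nabla\ell_n^0(\ts)$ by $O(1)$ in $L^2$, while $\|\sum_{j\le n}W_j\|_2=O(\sqrt n)$. So $\Gamma$ exists and equals $\sum_k\Gamma_k$ for every permitted initial law. The theorem now follows from \eqref{lin}.
\end{proof}

\end{document}
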